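\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Wap}{W^{\alpha,p}}
\newcommand{\bap}{b^{\alpha,p}}

\title[An elementary proof of the existence of realizing lifts]{Realizing lifts of fractional Sobolev paths on Wasserstein spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
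A compatible curve of class $\Wap$, $1/p<\alpha<1$, in a $p$-Wasserstein space can be lifted to a measure on continuous paths that couples any two times optimally. Abedi proved this theorem using the discrete characterization of metric-valued Besov spaces and the Garsia--Rodemich--Rumsey inequality. We give a short, self-contained proof that invokes neither. The approximating path measures are estimated one dyadic scale at a time, which suffices for tightness, and the exact regularity of the limit is read off afterwards from optimality. Local compactness is not needed. The same two lemmas give energy-minimizing lifts on every complete separable metric space.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Problem formulation and main results}
Throughout, $(\X,d)$ is a complete separable metric space, $I\coloneqq[0,1]$, and $\Gamma\coloneqq C(I;\X)$ carries the supremum distance. We write $P(\X)$ for the Borel probability measures on $\X$, $(P_p(\X),W_p)$ for the $p$-Wasserstein space, and $e_t(\gamma)\coloneqq\gamma_t$. A \emph{lift} of a family $(\mu_t)_{t\in I}\subset P(\X)$ is a measure $\pi\in P(\Gamma)$ with $(e_t)_\#\pi=\mu_t$ for every $t\in I$. Fix
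\[
1<p<\infty,\qquad \frac1p<\alpha<1,\qquad \theta\coloneqq\alpha-\frac1p .
\]
Let $D_m\coloneqq\{k2^{-m}:0\le k\le 2^m\}$ and $D\coloneqq\bigcup_{m\ge0}D_m$. For a continuous curve $f$ from $I$ into any metric space, put
\[
V_m(f)\coloneqq\Big(\sum_{k=0}^{2^m-1}d\big(f_{k2^{-m}},f_{(k+1)2^{-m}}\big)^p\Big)^{1/p}.
\]
The fractional Sobolev and Besov seminorms of $f$ are given by
\begin{equation}\label{eq:norms}
|f|_{\Wap}^p\coloneqq\iint_{I^2}\frac{d(f_s,f_t)^p}{|t-s|^{1+\alpha p}}\dd s\dd t,
\qquad
|f|_{\bap}^p\coloneqq\sum_{m=0}^\infty 2^{m\theta p}\,V_m(f)^p .
\end{equation}
\emph{The symbol $|\cdot|$ stands for either one of them}, so each result below has two versions. For a curve $\mu=(\mu_t)$ in $P_p(\X)$ the distance is $W_p$. Abedi \cite{A} studies the following question.

\begin{problem}\label{prob}
Minimize the energy $\int_\Gamma|\gamma|^p\dd\pi(\gamma)$ among the lifts $\pi$ of a given family $(\mu_t)$.
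\end{problem}

A lift with energy equal to $|\mu|^p$ is called \emph{realizing}. For other measures of regularity, such lifts go back to the following works.
\begin{itemize}[leftmargin=20pt,label=--]
\item Geodesics: Lott--Villani \cite{LV} and Sturm \cite{St}.
\item Absolutely continuous curves, $p>1$: Ambrosio--Gigli--Savar\'e \cite{AGS} on Hilbert spaces and Lisini \cite{Lis} on metric spaces.
\item Curves of bounded variation, $p=1$, with lifts on c\`adl\`ag paths: Abedi--Li--Schultz \cite{ALS}.
\end{itemize}
In the fractional range there are two main results in \cite{A}. The first is \cite[Theorem 1.3]{A}, which we state without its assumption that closed bounded sets are compact.

\begin{theorem}[Existence of a minimizing lift]\label{thm:min}
Suppose that $(\mu_t)_{t\in I}\subset P(\X)$ has a lift of finite energy and that $\mu_0\in P_p(\X)$. Then Problem~\ref{prob} has a minimizer $\pi$. Moreover, $(\mu_t)$ is a continuous curve in $P_p(\X)$, and $|\mu|^p\le\int_\Gamma|\gamma|^p\dd\pi<\infty$.
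\end{theorem}

The second result is our principal subject. It produces a realizing lift from properties of the curve alone, under a condition taken from \cite{BLL,PZ}.

\begin{definition}[Compatibility]
A curve $(\mu_t)\subset P_p(\X)$ is \emph{compatible} if any finitely many of its measures admit a joint coupling whose two-dimensional marginals are all optimal for $W_p$.
\end{definition}

The lift is obtained by Construction B of \cite{A}, a variant of the one in \cite{Lis}.

\medskip
\noindent\textbf{Construction.} Let $\X$ be geodesic and let $(\mu_t)$ be compatible. For each $n\ge0$:
\begin{enumerate}[label=\arabic*.]
\item Take a joint coupling $\Upsilon_n\in P(\X^{D_n})$ of $(\mu_t)_{t\in D_n}$ provided by compatibility.
\item Set $\pi_n\coloneqq\ell_\#\Upsilon_n\in P(\Gamma)$, where $\ell\colon\X^{D_n}\to\Gamma$ is a $\Upsilon_n$-measurable map that joins consecutive points by constant-speed geodesics.
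\end{enumerate}
Such a map $\ell$ exists because a continuous surjection between Polish spaces has a universally measurable right inverse \cite[Theorem 18.1]{Ke}. The surjection here is evaluation on $D_n$, restricted to the closed set of these piecewise geodesics.

\begin{theorem}[Construction of a realizing lift]\label{thm:main}
Let $\X$ be a complete separable geodesic space, and let $(\mu_t)_{t\in I}$ be a continuous compatible curve in $P_p(\X)$ with $|\mu|<\infty$. Then $(\pi_n)$ has a narrowly convergent subsequence, and the limit $\pi\in P(\Gamma)$ of any such subsequence has the following properties:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $|\gamma|<\infty$ for $\pi$-a.e.\ $\gamma$;
\item $\pi$ is a lift of $(\mu_t)$;
\item $(e_s,e_t)_\#\pi$ is an optimal coupling of $\mu_s$ and $\mu_t$ for all $s,t\in I$, and
\begin{equation}\label{eq:realize}
|\mu|_{\Wap}^p=\int_\Gamma|\gamma|_{\Wap}^p\dd\pi(\gamma),
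\qquad
|\mu|_{\bap}^p=\int_\Gamma|\gamma|_{\bap}^p\dd\pi(\gamma).
\end{equation}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.6]{A}. There $\X$ is a complete, separable, locally compact length space, and such a space is geodesic by the Hopf--Rinow theorem \cite[Section 2.5]{BBI}. An interval $[0,T]$ reduces to $I$ by rescaling time. If only the lift is wanted, geodesics are unnecessary as well.

\begin{corollary}\label{cor}
On any complete separable metric space, a continuous compatible curve in $P_p(\X)$ with $|\mu|<\infty$ has a lift satisfying {\normalfont(i)--(iii)}.
\end{corollary}

\begin{remark}[Two conventions]\label{rmk:conv}
As in \cite{A}, elements of $\Wap$ are understood to be continuous. Otherwise, changing $\mu_t$ at a single time would destroy (ii) without affecting $|\mu|_{\Wap}$.

Also, \emph{all} two-dimensional marginals of $\Upsilon_n$ are optimal. The condition displayed in Construction B of \cite{A} lists only the pairs of times that are neighbours in some $D_m$, $m\le n$. However, Step~4 of the proof there uses all pairs, and the companion paper \cite{A2} requires all pairs explicitly. Example~\ref{ex} shows that (iii) can fail under the weaker condition, and Remark~\ref{rmk:weak} records what remains true.
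\end{remark}

\subsection{Method of proof and earlier work}
The closest earlier work is the proof in \cite[Theorem 3.7]{A}. Apart from the extension to random curves in \cite{A2}, we know of no other. It bounds the full Besov energy of $\pi_n$ through an exact formula for piecewise geodesics. It passes between the two seminorms in \eqref{eq:norms}, in both directions, by a theorem of Liu--Pr\"omel--Teichmann \cite{LPT}, which rests on atomic decompositions of Banach-valued Besov spaces. The Garsia--Rodemich--Rumsey inequality \cite{GRR} is then applied to the paths, once for tightness and once to identify the marginals.

The simplification is that \emph{the energy of $\pi_n$ never has to be estimated}. Tightness needs only geometric decay of $\int V_m\dd\pi_n$ in $m$. This follows from the decay of $V_m(\mu)$, which costs one differentiation and H\"older's inequality. The regularity lost by treating the scales separately comes back at the end, since optimality of the limit gives \eqref{eq:realize} and hence (i).

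The individual techniques are classical. Inequality \eqref{eq:morrey} is the fractional Morrey inequality \cite[Corollary A.2]{FV}, and summing it over a partition is the idea of \cite{FV06}. We prove it by differentiating a running mean, a device familiar from Hardy-type inequalities \cite[Section 1.4.4]{Gr}. Lemma~\ref{lem:tight} is Kolmogorov's chaining argument; related criteria appear in \cite[Section 2.10]{A} and \cite{KU}. In Section~\ref{sec:main}, the use of the direct method, the two identities of Step~1 and the limiting arguments of Steps~3 and~4 follow \cite{A}. No result of these works is assumed.

\subsection{Organization of the paper}
\begin{itemize}[leftmargin=20pt]
\item \textbf{Section \ref{sec:prelim} (Preliminaries)} proves the two lemmas.
\item \textbf{Section \ref{sec:main} (Main results)} deduces Theorems \ref{thm:min} and \ref{thm:main} and Corollary \ref{cor}.
\item \textbf{Section \ref{sec:ex} (A counterexample)} justifies the second convention in Remark \ref{rmk:conv}.
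\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional Sobolev paths on metric spaces}
Let $q\coloneqq p/(p-1)$ and $c\coloneqq2(q\theta)^{-1/q}$. Since $0<\theta<1/q$, we have $c>1$.

\begin{lemma}[Decay of dyadic increments]\label{lem:decay}
Every continuous curve $f$ from $I$ into a metric space satisfies
\[
V_m(f)\le c\,2^{-m\theta}|f|\qquad\text{for all } m\ge0 .
\]
\end{lemma}

\begin{proof}
For $|\cdot|_{\bap}$ this is immediate from \eqref{eq:norms}. For $|\cdot|_{\Wap}$, let $|f|_{[a,b]}$ denote the seminorm with the double integral restricted to $[a,b]^2$. It suffices to show that
\begin{equation}\label{eq:morrey}
d(f_a,f_b)\le c\,(b-a)^\theta\,|f|_{[a,b]},\qquad 0\le a<b\le1 .
\end{equation}
Indeed, one can then sum the $p$-th powers over the $2^m$ intervals between neighbours in $D_m$, whose squares do not overlap.

Translate time so that $[a,b]=[0,h]$, and set $G(r)\coloneqq\frac1r\int_0^rd(f_0,f_u)\dd u$. By continuity, $G$ is $C^1$ on $(0,h]$ and $G(0+)=0$. Moreover,
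\[
G'(r)=\frac1{r^2}\int_0^r\big(d(f_0,f_r)-d(f_0,f_u)\big)\dd u\le\frac1{r^2}\int_0^rd(f_u,f_r)\dd u .
\]
Integrate in $r$, use $r-u\le r$ and $\alpha+\frac1p-2=\theta-\frac2q$, and apply H\"older's inequality:
\[
G(h)\le\iint_{0<u<r<h}\frac{d(f_u,f_r)}{(r-u)^{\alpha+1/p}}\;r^{\theta-2/q}\dd u\dd r
\le|f|_{[0,h]}\Big(\int_0^hr^{q\theta-1}\dd r\Big)^{1/q}
=\frac c2\,h^\theta|f|_{[0,h]} .
\]
Reversing time gives the same bound for $\frac1h\int_0^hd(f_u,f_h)\dd u$. Averaging the inequality $d(f_0,f_h)\le d(f_0,f_u)+d(f_u,f_h)$ over $u\in[0,h]$ yields \eqref{eq:morrey}.
\end{proof}

\subsection{A tightness condition for path measures}
We use three textbook facts; see \cite{Ka}.
\begin{itemize}[leftmargin=20pt]
\item (Arzel\`a--Ascoli) An equicontinuous set $A\subset\Gamma$ is relatively compact if $e_t(A)$ is relatively compact for every $t$ in a dense subset of $I$.
\item (Prokhorov) On a complete separable metric space, every finite family of probability measures is tight, and every tight sequence has a narrowly convergent subsequence.
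\item If $\pi_n\to\pi$ narrowly and $\Psi\ge0$ is lower semicontinuous, then $\int\Psi\dd\pi\le\liminf_n\int\Psi\dd\pi_n$.
\end{itemize}

\begin{lemma}[Tightness]\label{lem:tight}
Let $(\pi_n)\subset P(\Gamma)$ be a sequence such that
\begin{enumerate}[label=(\alph*),font=\normalfont]
\item for each $t\in D$, the sequence $((e_t)_\#\pi_n)_n$ is eventually constant;
\item there is $C<\infty$ with $\int_\Gamma V_m\dd\pi_n\le C2^{-m\theta}$ for all $m,n$.
\end{enumerate}
Then $(\pi_n)$ has a narrowly convergent subsequence.
\end{lemma}

\begin{proof}
For $t\in I$ write $t_j\coloneqq2^{-j}\lfloor2^jt\rfloor$, so that $t_j\to t$. The points $t_{j-1},t_j$ are equal or neighbours in $D_j$. If $|t-s|\le2^{-m}$, then $s_m,t_m$ are equal or neighbours in $D_m$. Hence every $\gamma\in\Gamma$ satisfies
\begin{equation}\label{eq:chain}
d(\gamma_s,\gamma_t)\le2\sum_{j\ge m}V_j(\gamma)\qquad\text{whenever }|t-s|\le2^{-m}.
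\end{equation}
Let $F\coloneqq\sum_{j\ge0}2^{j\theta/2}V_j$. The right-hand side of \eqref{eq:chain} is at most $2^{1-m\theta/2}F(\gamma)$, so each sublevel set of $F$ is equicontinuous. By (b), $\sup_n\int F\dd\pi_n<\infty$.

Given $\varepsilon>0$, Markov's inequality provides $R$ with $\pi_n(F>R)\le\varepsilon$ for all $n$. By (a), there are compact sets $K_t\subset\X$ with $\sum_{t\in D}\sup_n\pi_n(\gamma_t\notin K_t)\le\varepsilon$. The set
\[
\{\gamma\in\Gamma:\ F(\gamma)\le R,\ \ \gamma_t\in K_t\text{ for all }t\in D\}
\]
is relatively compact by Arzel\`a--Ascoli and has $\pi_n$-measure at least $1-2\varepsilon$ for every $n$. Prokhorov's theorem concludes the proof.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Existence of a minimizer}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:min}}]
Take a minimizing sequence of lifts with bounded energies. It satisfies (a) trivially, and (b) by Lemma~\ref{lem:decay} and Jensen's inequality. Lemma~\ref{lem:tight} gives a subsequential limit $\pi$, which is a lift because each $e_t$ is continuous. By Fatou's lemma $|\cdot|^p$ is lower semicontinuous on $\Gamma$, so $\pi$ is a minimizer.

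By \eqref{eq:chain} with $m=0$ and Lemma~\ref{lem:decay}, $\sup_{s,t}d(\gamma_s,\gamma_t)$ is at most a constant times $|\gamma|$, and so belongs to $L^p(\pi)$. Thus $\mu_t\in P_p(\X)$ for all $t$. The inequality $W_p^p(\mu_s,\mu_t)\le\int d(\gamma_s,\gamma_t)^p\dd\pi$ now gives continuity of $(\mu_t)$ by dominated convergence, and $|\mu|^p\le\int|\gamma|^p\dd\pi$ by Tonelli's theorem.
\end{proof}

\subsection{From Wasserstein curves to path measures}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By construction, for $s,t\in D_n$,
\begin{equation}\label{eq:grid}
(e_t)_\#\pi_n=\mu_t,\qquad \int_\Gamma d(\gamma_s,\gamma_t)^p\dd\pi_n=W_p^p(\mu_s,\mu_t).
\end{equation}

\noindent\textbf{Step 1 (Convergence).}
We apply Lemma~\ref{lem:tight}, whose condition (a) holds by \eqref{eq:grid}. For $m\le n$, \eqref{eq:grid} gives $\int V_m^p\dd\pi_n=V_m(\mu)^p$. By Jensen's inequality and Lemma~\ref{lem:decay}, applied to the curve $\mu$,
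\begin{equation}\label{eq:scale}
\int_\Gamma V_m\dd\pi_n\le c\,|\mu|\,2^{-m\theta}.
\end{equation}
For $m>n$, the grid $D_m$ cuts each geodesic piece into $2^{m-n}$ equal parts. Hence, $\pi_n$-almost everywhere,
\[
V_m=2^{-(m-n)(1-1/p)}V_n\le2^{-(m-n)\theta}V_n ,
\]
and \eqref{eq:scale} extends to all $m$. This is (b), so a convergent subsequence exists. Let $\pi$ be the limit of any such subsequence.

\smallskip
\noindent\textbf{Step 2 (Marginals).}
For $t\in D$, \eqref{eq:grid} and the continuity of $e_t$ give $(e_t)_\#\pi=\mu_t$. Both sides are narrowly continuous in $t$, the left one by dominated convergence. This proves (ii).

\smallskip
\noindent\textbf{Step 3 (Optimality).}
The function $\gamma\mapsto d(\gamma_s,\gamma_t)^p$ is continuous and nonnegative. For $s,t\in D$, \eqref{eq:grid} therefore gives
\begin{equation}\label{eq:opt}
\int_\Gamma d(\gamma_s,\gamma_t)^p\dd\pi\le W_p^p(\mu_s,\mu_t).
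\end{equation}
As functions of $(s,t)$, the left-hand side is lower semicontinuous by Fatou's lemma and the right-hand side is continuous. So \eqref{eq:opt} holds on $I^2$. By (ii), $(e_s,e_t)_\#\pi$ couples $\mu_s$ and $\mu_t$. It is thus optimal, and \eqref{eq:opt} is an equality.

\smallskip
\noindent\textbf{Step 4 (Energy).}
Inserting this equality into \eqref{eq:norms} and applying Tonelli's theorem gives both identities in \eqref{eq:realize}, with values in $[0,\infty]$. Since $|\mu|<\infty$, (i) follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
By Kuratowski's isometric embedding, we may regard $\X$ as a closed subset of a separable Banach space. This changes neither $W_p$ nor compatibility. Apply Theorem~\ref{thm:main} in the Banach space. By (ii), $\pi$-almost every path lies in $\X$ at all times in $D$, and hence at all times in $I$.
\end{proof}

\begin{remark}[Optimality for neighbours only]\label{rmk:weak}
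Suppose $\Upsilon_n$ is only known to be optimal for pairs of neighbours in $D_m$, $m\le n$. Steps~1 and~2 are unchanged, and Step~3 applies to those pairs. So subsequential convergence, (ii) and the Besov identity in \eqref{eq:realize} remain valid. So does (i), if for the Sobolev seminorm one quotes that the two seminorms are equivalent \cite[Theorem 2.2]{LPT}.
\end{remark}

\section{A counterexample}\label{sec:ex}

\begin{example}[\textbf{Optimality for dyadic neighbours does not imply (iii)}]\label{ex}
Let $\X=\mathbb R$, and let $f$ interpolate linearly the values $0,1,0,-1,0$ on $D_2$. Write $g_t$ for the absolute value of $f_t$, and set
\[
\mu_t\coloneqq\tfrac12(\delta_{f_t}+\delta_{-f_t}),\qquad \tilde\pi\coloneqq\tfrac12(\delta_f+\delta_{-f}).
\]
Then $W_p(\mu_s,\mu_t)=|g_s-g_t|$, and the lift $\frac12(\delta_g+\delta_{-g})$ couples all pairs of times optimally. So $(\mu_t)$ is Lipschitz and compatible.

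The lift $\tilde\pi$ has cost $|f_s-f_t|^p$ between times $s$ and $t$, which is optimal exactly when $f_sf_t\ge0$. This holds for neighbours in every $D_m$. If $\Upsilon_n$ is the law of $(\gamma_t)_{t\in D_n}$ under $\tilde\pi$, it therefore meets the condition of Remark~\ref{rmk:weak}, and $\pi_n=\tilde\pi$ for all $n\ge2$. But $f_sf_t<0$ for $0<s<\frac12<t<1$. The limit $\tilde\pi$ is not optimal at these pairs, and its $\Wap$-energy strictly exceeds $|\mu|_{\Wap}^p$.
\end{example}

\end{document}
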